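\documentclass[11pt,leqno]{amsart}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{parg}[thm]{}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theequation}{\thethm}

\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Lo}{\operatorname{Locus}}

\begin{document}
\title[Quasi elementary contractions]{A short proof of Casagrande's theorem\\ on quasi elementary contractions}
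\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a quasi elementary contraction of a complex Fano manifold onto a surface or a $3$-fold. Casagrande proved that $Y$ is a Fano manifold when $\rho_Y\geq 4$, and that $X$ splits off a Del Pezzo surface when $\rho_Y\geq 3$ (for surfaces) or $\rho_Y\geq 6$ (for $3$-folds). We give a shorter proof of the full theorem, by intersecting the exceptional divisors of extremal rays. It uses no classification or smoothing of Fano $3$-folds, no quotients by families of rational curves, and no flips.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Fano manifold, that is, a smooth complex projective variety such that $-K_X$ is ample. In low dimension a large Picard number $\rho_X$ is very restrictive. It is at most $9$ for surfaces, and Mori and Mukai \cite[Theorem 2]{MM81} showed that the only Fano $3$-folds with $\rho_X\geq 6$ are products of $\pr^1$ and a Del Pezzo surface.

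To carry such statements to higher dimensions, Casagrande \cite{Cas08} singled out the following fibrations. A contraction of fiber type $f\colon X\to Y$ is \emph{quasi elementary} if the curves in a general fiber $F$ span the kernel of $f_*\colon\N(X)\to\N(Y)$. Elementary contractions of fiber type have this property, and the definition gives at once $\rho_X\leq\rho_Y+\rho_F$. Our purpose is to give a simpler proof of her main result.

\begin{thm}[{\cite[Theorem 1.1]{Cas08}}]\label{main}
Consider a Fano manifold $X$ and a quasi elementary contraction of fiber type $f\colon X\to Y$, with general fiber $F$.
\begin{enumerate}[$(i)$]
\item If $\dim Y=2$, then $f$ is equidimensional and $Y$ is a smooth Del Pezzo surface, so that $\rho_X\leq\rho_Y+\rho_F\leq 9+\rho_F$.

When $\rho_Y\geq 3$, there is an isomorphism $X\cong Y\times F$ which identifies $f$ with the first projection.
\item If $\dim Y=3$, then $\rho_X\leq\rho_Y+\rho_F\leq 10+\rho_F$.

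When $\rho_Y\geq 4$, the $3$-fold $Y$ is smooth and Fano.

When $\rho_Y\geq 6$, there are a Del Pezzo surface $S$, and a Fano manifold $W$ having a quasi elementary contraction onto $\pr^1$, such that $X\cong S\times W$ and $Y\cong S\times\pr^1$.
\end{enumerate}
\end{thm}

In \cite{Cas08} the splitting in $(i)$ depends on the theory of quotients by covering families of rational curves \cite{BCD07}. The hardest point of $(ii)$ is the smoothness of $Y$. It is obtained there from a case analysis of blow-downs of $Y$, crepant partial resolutions, the smoothing of terminal Fano $3$-folds \cite{Nam97,JR11}, and the Mori--Mukai classification. The classification is used again for the case $\rho_Y\geq 6$.

Later Casagrande extended the bound $\rho_Y\leq 10$, and the splitting of $X$ for $\rho_Y\geq 6$, to arbitrary morphisms onto $3$-folds \cite[Corollary 1.6]{Cas12}. This follows from her structure theorem on the Picard number of divisors, which needs Mori programs with flips in every dimension. By the same method Della Noce \cite{DN13} proved $\rho\leq 6$ for singular factorial Fano $3$-folds with isolated canonical singularities. Conic bundle structures, up to flips, are constructed in \cite{Cas14,Cas26} on \emph{smooth} Fano varieties of Lefschetz defect $2$. These results do not give the smoothness statement in $(ii)$, of which we know no proof besides the original one.

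\smallskip

Our proof of $(i)$ rests on one observation. If $\rho_Y\geq 3$, a dimension count shows that $-K_X+f^*K_Y$ vanishes on every extremal ray not contracted by $f$. This divisor is therefore nef, and it defines the second projection. For $(ii)$ we quickly reduce to the case where every extremal ray of $Y$ contracts a $\pr^1$-bundle lying in the smooth locus. The way these surfaces meet forces $\rho_Y\leq 5$ and produces a conic bundle on $Y$, whose discriminant leaves no room for a singular point. The theorem of Mori and Mukai recalled above becomes a corollary.

Section \ref{prel} collects the standard facts that we need. In section \ref{qe} we prove three lemmas on the target. They correspond to parts of \cite[\S 3]{Cas08}, and Lemma \ref{surface} uses Fujita's covering argument from \cite[Proposition 1.4]{ABW92}; see also \cite[\S 2]{Cas20}.

Part $(i)$ is proved in section \ref{surf}. Its last step, where a finite map is shown to be \'etale, is a familiar one; compare \cite[\S 3]{CP02} and \cite[\S 2]{DN13}.

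In section \ref{rays} we study divisorial rays of $3$-dimensional targets. The idea of contracting rays which are positive on a given divisor comes from \cite{BCW02,Tsu06} and was developed in \cite{Cas08,Cas12}; we need only an elementary version of it. Configurations of divisorial rays on Fano $3$-folds were also studied by Nikulin \cite{Nik94}.

Part $(ii)$ is proved in section \ref{three}, where our use of the discriminant is modelled on \cite{MM83}. Section \ref{appl} contains the application to Fano $3$-folds and some examples.

\section{Preliminaries}\label{prel}
Varieties are complex and projective. We write $\N(V)$ for the space of real $1$-cycles on $V$ up to numerical equivalence $\equiv$, and $\NE(V)$ for the cone of effective classes. If $Z\subseteq V$ is closed, $\N(Z,V)$ is the subspace spanned by the curves in $Z$. Faces of $\NE(V)$ are denoted by Greek letters, and $\Lo(\alpha)$ is the union of the curves with class in $\alpha$.

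A \emph{contraction} $h\colon V\to T$ is a surjective morphism of normal varieties with connected fibers. It is determined by the face $\NE(h)=\NE(V)\cap\ker h_*$. It is \emph{of fiber type} if $\dim T<\dim V$, \emph{elementary} if $\rho_V-\rho_T=1$, and a \emph{Mori contraction} if $-K_V$ is $h$-ample.

\begin{parg}\label{targets}
{\bf Targets.}
Let $X$ be a Fano manifold. Then $X$ is rationally connected \cite{Cam92,KMM92}, $\NE(X)$ is a rational polyhedral cone, and nef divisors on $X$ are semiample. Let $g\colon X\to V$ be a contraction; we call $V$ a \emph{target} of $X$. A line bundle which is zero on $\NE(g)$ comes from $V$ (for these facts see \cite[Theorems 3.3 and 3.7]{KM98}). Kawamata--Viehweg vanishing gives $R^ig_*\ol_X=0$ for $i>0$. Moreover $V$ has rational singularities \cite[Corollary 7.4]{Kol86}, so it is Cohen--Macaulay.

The cone $\NE(V)=g_*\NE(X)$ is again rational polyhedral. Each of its extremal rays is the image of an extremal ray of $\NE(X)$, called a \emph{lift}. Pulling back to $X$ and using $g_*\ol_X=\ol_V$, we see that nef Cartier divisors on $V$ are semiample. Hence every face of $\NE(V)$ is $\NE(h)$ for a contraction $h\colon V\to T$. In the same way, a line bundle which is zero on $\NE(h)$ comes from $T$. Thus $\rho_V-\rho_T=\dim\NE(h)$, and:
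\stepcounter{thm}
\begin{equation}\label{descent}
\parbox{0.8\textwidth}{an effective Cartier divisor on $V$ which is zero on $\NE(h)$ is the pull-back of an effective Cartier divisor on $T$.}
\end{equation}
\end{parg}

\begin{thm}[{\cite[Theorem 1.2]{Wis91}}]\label{wisn}
A birational elementary Mori contraction of a smooth variety, with fibers of dimension at most $1$, is the blow-up of a smooth variety along a smooth subvariety of codimension $2$.
\end{thm}

\begin{parg}\label{ruledsurf}
{\bf Ruled surfaces.}
Let $S$ be a $\pr^1$-bundle over a smooth curve, with fiber $\ell$. By \cite[V.2.20 and V.2.21]{Har77}, $S$ contains at most one irreducible curve $s$ of negative square. If it exists it is a section, and setting $s^2=-r$, every irreducible curve other than $s$ and the fibers has class $as+b\ell$ with $a\geq 1$ and $b\geq ar$. In this case, given two disjoint irreducible curves which are not fibers, one is $s$ and the other has class $a(s+r\ell)$.
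\end{parg}

\section{The target of a quasi elementary contraction}\label{qe}
\begin{lemma}\label{surface}
Let $g\colon V\to T$ be a Mori contraction of a smooth variety onto a surface. If $g$ maps no divisor to a point, then $g$ is equidimensional and $T$ is smooth.
\end{lemma}
\begin{proof}
The hypothesis says that each fiber $g^{-1}(t)$ has pure codimension $2$. A general smooth surface germ through a point of this fiber is then finite over $(T,t)$. A normal surface germ which is finitely covered by a smooth germ is a quotient singularity \cite[\S 2]{Bri68}. So $t$ has an analytic neighborhood $U=U'/G$, where $U'\subset\C^2$ is a ball and $G$ is a finite linear group acting freely outside $0$.

Pull back the covering $U'\smallsetminus\{0\}\to U\smallsetminus\{t\}$ by $g$. As $g^{-1}(t)$ has codimension $2$ in a manifold, the result extends to an unramified $G$-covering $V'\to g^{-1}(U)$. By Riemann's extension theorem we get an equivariant map $g'\colon V'\to U'$. This is a proper equidimensional map of manifolds, hence it is flat. Its general fiber is a Fano manifold, so its scheme-theoretic fiber $V'_0$ over $0$ has $\chi(\ol_{V_0'})=1$. But $G$ acts freely on the projective scheme $V_0'$, and $\chi(\ol)$ is multiplicative in finite \'etale covers \cite[Example 18.3.9]{Ful98}. Therefore $G$ is trivial.
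\end{proof}

From now on $f\colon X\to Y$ is as in Theorem \ref{main}, and $n=\dim X$.

\begin{lemma}\label{divisors}
The variety $Y$ is factorial, and $f^*$ is a bijection from the prime divisors of $Y$ to the prime divisors of $X$ which do not dominate $Y$. If $\dim Y=2$, then $f$ is equidimensional and $Y$ is smooth. If $\dim Y=3$, then $Y$ has finitely many singular points.
\end{lemma}
\begin{proof}
A prime divisor $D\subset X$ which does not dominate $Y$ misses $F$, so it is zero on $\N(F,X)=\ker f_*$. By \eqref{descent}, $D=f^*B$ with $B$ effective and Cartier. Then $B=m\,f(D)$, and restricting over $Y_{reg}$ we find $m=1$, because $D$ is reduced. Since every prime divisor of $Y$ is the image of some such $D$, the first assertion follows. The second is now Lemma \ref{surface}.

Let $\dim Y=3$. No divisor is mapped into a curve, so only finitely many fibers have dimension greater than $n-3$. For a general very ample $H\subset Y$, Bertini's theorems and adjunction show that Lemma \ref{surface} applies to $f^{-1}(H)\to H$. Thus the ample Cartier divisor $H$ is smooth, so it lies in $Y_{reg}$, and the singular locus is finite.
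\end{proof}

Let $\alpha\not\subseteq\NE(f)$ be an extremal ray of $\NE(X)$, with contraction $\ph$. Notice that $f$ is finite on the fibers of $\ph$.

\begin{lemma}\label{lift}
Suppose that $f(\Lo(\alpha))\neq Y$ and that the fibers of $\ph$ have dimension at most $1$. Then $\ph$ is a blow-up as in Theorem \ref{wisn}, and its exceptional divisor is $E=f^*S$ for a normal prime divisor $S\subset Y$. Every non trivial fiber $e$ of $\ph$ is mapped birationally onto a curve $\ell\subseteq S$ with $S\cdot\ell=-1$.

The hypotheses hold if $\alpha$ lifts a ray whose contraction $\psi$ is birational with fibers of dimension at most $1$.
\end{lemma}
\begin{proof}
Theorem \ref{wisn} applies, and $E=f^*S$ by Lemma \ref{divisors}. The equality $S\cdot f_*e=E\cdot e=-1$ gives the statement on $e$. Since $R^1f_*\ol_X(-E)=\ol_Y(-S)\otimes R^1f_*\ol_X=0$, we have $f_*\ol_E=\ol_S$. As $E$ is smooth, $S$ is normal. For the last assertion, note that $f$ sends each non trivial fiber of $\ph$ finitely into a non trivial fiber of $\psi$.
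\end{proof}

\section{Quasi elementary contractions onto surfaces}\label{surf}
\begin{proof}[Proof of Theorem \ref{main} $(i)$]
By Lemma \ref{divisors}, $f$ is equidimensional and $Y$ is smooth. Being rationally connected, $Y$ is rational. By Lemma \ref{lift}, every birational extremal ray of $Y$ is spanned by a $(-1)$-curve. If $\rho_Y\leq 2$, this leaves only $\pr^2$, $\pr^1\times\pr^1$ and $\F_1$. If $\rho_Y\geq 3$, all extremal rays are birational, so $-K_Y$ is ample. Hence $Y$ is a Del Pezzo surface and $\rho_Y\leq 9$.

\medskip

Assume that $\rho_Y\geq 3$. We first show that $L:=-K_X+f^*K_Y$ is nef. Let $\alpha\not\subseteq\NE(f)$ be an extremal ray with contraction $\ph$, and let $H\subset Y$ be an irreducible ample curve. Every non trivial fiber of $\ph$ meets $f^{-1}(H)$, so $\ph(\Lo(\alpha))\subseteq\ph(f^{-1}(H))$. Since $\ker\ph_*=\R\alpha$, we get
$$\N(\Lo(\alpha),X)\subseteq\R\alpha+\N(f^{-1}(H),X).$$
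The image of the right hand side under $f_*$ has dimension at most $2<\rho_Y$. Therefore $f(\Lo(\alpha))$ has dimension at most $1$, and so do the fibers of $\ph$. By Lemma \ref{lift}, the locus of $\alpha$ is a divisor $E=f^*S$, where $S=f_*e$ is a $(-1)$-curve. Hence
$$L\cdot e=-K_X\cdot e+K_Y\cdot S=0.$$
On the extremal rays of $\NE(f)$ the divisor $L$ is positive. So $L$ is nef, and it defines a contraction $h\colon X\to T$ such that $(f,h)\colon X\to Y\times T$ is finite.

Next we show that $\dim T=n-2$. Each divisor $E$ as above is covered by curves contracted by $h$, so $L^{n-1}\cdot E=0$. The curves $S$ generate $\NE(Y)$, hence $L^{n-1}\cdot f^*C=0$ for every irreducible curve $C\subset Y$. Thus the prime divisor $f^*C$ has image of dimension at most $n-2$ in $T$. If $C$ passes through the point $f(F)$, this image contains the $(n-2)$-dimensional variety $h(F)$, and so equals it. Such curves $C$ cover $Y$, therefore $T=h(F)$.

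A general fiber $G$ of $h$ is now a smooth connected surface, finite over $Y$. We have $K_G=(K_X)_{|G}\equiv (f^*K_Y)_{|G}$, so the ramification divisor of $G\to Y$ is zero and this map is \'etale. Since $Y$ is simply connected, it is an isomorphism. Thus $(f,h)$ is finite and birational onto a normal variety, hence an isomorphism, and $T\cong F$.
\end{proof}

\section{Divisorial rays of $3$-dimensional targets}\label{rays}
In this section $V$ is a factorial $3$-fold which is a target of $X$.

\begin{definition}
An extremal ray $\alpha$ of $\NE(V)$, with contraction $\psi_\alpha$, is \emph{ruled} if there is a prime divisor $S_\alpha$ such that $\psi_\alpha(S_\alpha)$ is a curve, and $S_\alpha$ is covered by irreducible curves $\ell_\alpha$ with class in $\alpha$ and $S_\alpha\cdot\ell_\alpha=-1$. Then $S_\alpha=\Lo(\alpha)$, and every other prime divisor is non negative on $\alpha$.

Two ruled rays $\alpha,\beta$ are \emph{linked} if $S_\alpha\cdot\ell_\beta>0$ and $S_\beta\cdot\ell_\alpha>0$.

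We call $V$ \emph{tame} if every extremal ray whose contraction is birational, with fibers of dimension at most $1$, is ruled.
\end{definition}

\begin{lemma}\label{tame}
If $\dim Y=3$, then $Y$ is tame. Moreover, for every ruled ray $\beta$ of $Y$, the surface $S_\beta$ is a $\pr^1$-bundle over a smooth curve, with fibers $\ell_\beta$. It is contained in $Y_{reg}$, and $-K_Y\cdot\ell_\beta=1$.
\end{lemma}
\begin{proof}
Suppose that $\psi_\beta$ is birational with fibers of dimension at most $1$, and apply Lemma \ref{lift} to a lift of $\beta$. With the notation of that lemma, $\beta$ is ruled, with $S_\beta=S$ and $\ell_\beta=\ell$.

By adjunction $f_{|E}\colon E\to S$ is a Mori contraction. A divisor of $E$ which is mapped to a point $y$ would be finite over $\ph(E)$, so it would meet every $e$. Then every $\ell$ would contain $y$, and $\psi_\beta(S)$ would be a point. Hence Lemma \ref{surface} applies and $S$ is smooth. Since $S$ is Cartier, it lies in $Y_{reg}$.

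The rational curves $\ell=f_*e$ cover $S$, are numerically equivalent on $S$, and lie in the fibers of the Stein factorization $S\to C$ of $(\psi_\beta)_{|S}$. A general fiber is smooth, so it is one of them. Then every $\ell$ is a whole fiber, and $S\to C$ is a $\pr^1$-bundle. Finally $-K_Y\cdot\ell=-K_S\cdot\ell+S\cdot\ell=1$.
\end{proof}

\begin{lemma}\label{linked}
Let $\alpha\neq\beta$ be ruled rays of $V$.
\begin{enumerate}[$(i)$]
\item If $S_\alpha$ meets $S_\beta$ and contains no curve with class in $\beta$, then $S_\alpha\cdot\ell_\beta>0$.
\item If a birational contraction $h$ contracts both $\alpha$ and $\beta$, then they are not linked.
\item If in $(ii)$ the image $h(S_\alpha)$ is a curve, then $S_\beta\cdot\ell_\alpha=0$. If $h(S_\beta)$ is a curve too, then $S_\alpha\cap S_\beta=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, take a curve $\ell_\beta$ through a common point.

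If $\alpha$ and $\beta$ are linked, every prime divisor is non negative on $\ell_\alpha+\ell_\beta$. By Kodaira's lemma every big divisor is then positive on this class. In $(ii)$, the pull-back under $h$ of an ample divisor would contradict this.

In $(iii)$, a curve in $S_\alpha$ with class in $\beta$ would dominate $\psi_\alpha(S_\alpha)$, and $h(S_\alpha)$ would be a point. So there is no such curve; in particular $S_\alpha\neq S_\beta$. If the two divisors meet, then $S_\alpha\cdot\ell_\beta>0$ by $(i)$. Whether they meet or not, $(ii)$ leaves only $S_\beta\cdot\ell_\alpha=0$. If $h(S_\beta)$ is also a curve, then $S_\alpha\cdot\ell_\beta=0$ by symmetry, so they do not meet.
\end{proof}

\begin{parg}
{\bf Rays which are positive on a divisor.}
Let $V$ be tame and $D\subset V$ a prime divisor. A \emph{$D$-system} of length $k\geq 0$ is a set of ruled rays $\alpha_1,\dotsc,\alpha_k$, with loci $S_j$ and curves $\ell_j$, such that:
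\begin{enumerate}[$\bullet$]
\item $D\cdot\ell_j>0$ for every $j$;
\item $S_1,\dotsc,S_k$ are pairwise disjoint;
\item $\sigma:=\alpha_1+\cdots+\alpha_k$ is a face of $\NE(V)$.
\end{enumerate}
Then $\dim\sigma=k$. A curve with class in $\sigma$ is negative on some $S_j$, so the contraction $h_\sigma\colon V\to V_\sigma$ is an isomorphism outside $S_1\cup\cdots\cup S_k$. The effective divisor
$$M:=D+\sum_{j=1}^k(D\cdot\ell_j)\,S_j$$
is zero on $\sigma$. By \eqref{descent} we have $M=h_\sigma^*B$, and the support of $B$ is $h_\sigma(D)$, because $D$ meets every $\ell_j$. Since $B$ is effective and non zero, it is positive on some extremal ray of $V_\sigma$. Let $\xi\colon V_\sigma\to T$ be the contraction of such a ray. We call $h:=\xi\circ h_\sigma\colon V\to T$ a \emph{next contraction} of the system. Notice that $M$ is non negative on every curve contracted by $h$.
\end{parg}

\begin{lemma}\label{next}
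Let $h\colon V\to T$ be a next contraction of a $D$-system of length $k$.
\begin{enumerate}[$(i)$]
\item If $h$ is of fiber type, then $h(D)=T$, $\rho_T\leq\dim\N(D,V)$, and $\rho_V=k+1+\rho_T$.
\item If $h$ is birational, then $h(D)$ is a surface. If moreover $h$ is finite on $D$, then the extremal rays of $\NE(h)$ form a $D$-system of length $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every non trivial fiber of $\xi$ meets $B$, and this gives $(i)$.

Let $h$ be birational. If $h(D)$ were not a surface, $M$ would be a non zero effective divisor which is $h$-exceptional and $h$-nef. The negativity lemma \cite[Lemma 3.39]{KM98} forbids this.

Suppose that $h$ is finite on $D$. Then $\xi$ is finite on the $\xi$-ample divisor $B$, so the fibers of $\xi$ have dimension at most $1$. Also, $h$ does not contract the curves $S_j\cap D$. Hence $h$ maps no divisor to a point. As $V$ is tame, all the extremal rays of $\NE(h)$ are ruled, and by Lemma \ref{linked} $(iii)$ their loci are pairwise disjoint. They are therefore linearly independent, so there is exactly one, $\alpha_{k+1}$, outside $\sigma$. Finally $D\cdot\ell_{k+1}=M\cdot\ell_{k+1}>0$.
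\end{proof}

Thus, provided that the birational next contractions that we meet are finite on $D$, we can enlarge a $D$-system until it has a next contraction of fiber type. We say that we \emph{complete} the system. The first application is a version of \cite[Proposition 5]{Tsu06} and \cite[Proposition 3.16]{Cas08}.

\begin{lemma}\label{rankone}
Let $V$ be tame, and suppose that $\dim\N(D,V)=1$ for a prime divisor $D$. Then $\rho_V\leq 3$, and in case of equality $V$ has a contraction onto a surface.
\end{lemma}
\begin{proof}
A contraction of $V$ is either finite or constant on $D$. So by Lemma \ref{next} $(ii)$ we can complete the empty $D$-system. We get $\rho_V=k+1+\rho_T$ with $\rho_T\leq 1$, and $T=h(D)$ is a point or a surface. If $k\geq 2$, then $S_1$ is zero on the curves in $S_2\cap D$, hence on all curves in $D$. This is absurd, because $S_1$ restricts to a non zero effective divisor on $D$. Thus $k\leq 1$.
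\end{proof}

\section{Quasi elementary contractions onto $3$-folds}\label{three}
In this section $\dim Y=3$. The core of the argument is the following.

\begin{proposition}\label{core}
If $\rho_Y\geq 4$ and every extremal ray of $Y$ is ruled, then $Y$ is smooth and Fano, and $\rho_Y\leq 5$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} $(ii)$, assuming Proposition \ref{core}]
We may suppose that $\rho_Y\geq 4$. By Lemmas \ref{tame} and \ref{rankone}, no elementary contraction of $Y$ maps a divisor to a point, so every birational extremal ray is ruled. If all extremal rays are birational, Proposition \ref{core} gives the statement.

Otherwise there is an elementary contraction of fiber type $\psi\colon Y\to S$, and $S$ is a surface because $\rho_S\geq 3$. A general fiber of $\psi\circ f$ contains a general fiber of $f$, and also a curve not contracted by $f$. As $\ker f_*$ has codimension $1$ in $\ker(\psi\circ f)_*$, the contraction $\psi\circ f$ is quasi elementary. By part $(i)$, $S$ is a Del Pezzo surface and $\psi\circ f$ is a projection $X\cong S\times W\to S$, where $W$ is a Fano manifold.

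Now $\NE(f)$ is a face of $\NE(\psi\circ f)\cong\NE(W)$. Let $g\colon W\to C$ be its contraction. Then $f=\mathrm{id}_S\times g$, since both contract the same curves. Hence $C$ is a curve, necessarily $\pr^1$. The map $g$ is quasi elementary, because it has the same fibers as $f$ and $\ker g_*=\ker f_*$. Thus $Y\cong S\times\pr^1$ is smooth and Fano, with $\rho_Y\leq 10$.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition \ref{core}. By Lemma \ref{tame}, $-K_Y$ is ample, and each $S_\alpha$ is a $\pr^1$-bundle contained in $Y_{reg}$; in particular $\dim\N(S_\alpha,Y)\leq 2$. Every prime divisor other than the $S_\alpha$ is nef.

We call a divisor \emph{shared} if it is the locus of two distinct extremal rays. It then has two $\pr^1$-bundle structures, so it is isomorphic to $\pr^1\times\pr^1$, and it is the locus of no third ray.

\begin{claim}\label{noshared}
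If there is no shared divisor, then $\rho_Y=4$ and $Y$ has a contraction onto a surface.
\end{claim}
\begin{proof}
\emph{Case 1: some $S_\alpha$ contains a curve whose class lies in an extremal ray $\beta\neq\alpha$.}

Consider $\psi:=\psi_\beta\colon Y\to V$. As $S_\alpha\neq S_\beta$, the image $\psi(S_\alpha)$ is a prime divisor, and $\dim\N(\psi(S_\alpha),V)=1$. Since $\rho_V\geq 3$, Lemma \ref{rankone} gives the statement once we know that $V$ is factorial and tame.

For every prime divisor $B\neq S_\beta$ of $Y$, the divisor $B+(B\cdot\ell_\beta)S_\beta$ is zero on $\beta$. By \eqref{descent} it is the pull-back of a Cartier divisor, which must be $\psi(B)$. So $V$ is factorial.

Let $\xi$ be a birational elementary contraction of $V$ with fibers of dimension at most $1$, and write $\NE(\xi\circ\psi)=\beta+\delta$ with $\delta$ an extremal ray. Since $S_\delta\neq S_\beta$, the image $\psi(S_\delta)$ is a divisor. It is covered by the curves $\psi(\ell_\delta)$, and $\xi$ maps it onto a curve. By Lemma \ref{linked} $(iii)$ we have $S_\beta\cdot\ell_\delta=0$, hence $\psi(S_\delta)\cdot\psi_*\ell_\delta=S_\delta\cdot\ell_\delta=-1$. Thus $\NE(\xi)$ is ruled.

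\medskip

\emph{Case 2: no $S_\alpha$ contains a curve whose class lies in another extremal ray.}

By Lemma \ref{linked} $(i)$, two distinct rays either are linked or have disjoint loci. Every ray $\alpha$ is linked to some other ray, because $S_\alpha$ is positive on some ray. If $\alpha$ and $\beta$ are linked, then $S_\alpha+S_\beta$ is non negative on every extremal ray, hence nef.

Let $\alpha,\beta$ be linked. We check that the $S_\alpha$-system $\{\beta\}$ can be completed. Let $h$ be a birational contraction which contracts $\beta$. By Lemma \ref{linked} $(ii)$, the extremal rays of $\NE(h)$ are different from $\alpha$ and have pairwise disjoint loci. An irreducible curve with class $\sum\lambda_\delta\ell_\delta$ in $\NE(h)$ lies in $S_\delta$ whenever $\lambda_\delta>0$. So its class is in a single extremal ray, and the curve is not contained in $S_\alpha$. Thus $h$ is finite on $S_\alpha$, as required.

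If for some linked pair the completed system has length $1$, then Lemma \ref{next} $(i)$ gives $4\leq\rho_Y=2+\rho_T\leq 4$. So $\rho_Y=4$ and $T$ is a surface, and we are done. Otherwise:
\stepcounter{thm}
\begin{equation}\label{star}
\parbox{0.8\textwidth}{whenever $\beta$ is linked to $\alpha$, there is a ray $\beta'$ linked to $\alpha$ with $S_\beta\cap S_{\beta'}=\emptyset$.}
\end{equation}
We show that this is impossible. Notice that no component of an intersection $S_\alpha\cap S_\beta$ is a fiber of either surface.

Suppose that some $S_\alpha$ has a negative section $s$, and choose $\alpha$ so that $-K_Y\cdot s$ is minimal. By \eqref{star} and \ref{ruledsurf}, we have $s=S_\alpha\cap S_\beta$ as sets, for some $\beta$ linked to $\alpha$. Then $S_\beta\cdot s<0$, so $S_\alpha\cdot s>0$ because $S_\alpha+S_\beta$ is nef. This means that $s$ has positive square on $S_\beta$. By \eqref{star}, $s$ is disjoint from some irreducible curve $s'\subset S_\beta$, which has negative square by the Hodge index theorem. Now \ref{ruledsurf} gives $s\equiv a(s'+r\ell_\beta)$ with $a,r\geq 1$. Hence $-K_Y\cdot s'<-K_Y\cdot s$, against our choice.

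So no $S_\alpha$ contains a curve of negative square. By \eqref{star} and the Hodge index theorem, every component of every intersection $S_\alpha\cap S_\beta$ has square zero on both surfaces. Fix one such component $C\subseteq S_\alpha\cap S_\beta$. On $S_\alpha$, the curves of square zero which are not fibers are numerically proportional, so $S_\delta\cdot C=0$ for all $\delta\neq\alpha$. By symmetry this holds also for all $\delta\neq\beta$, hence for every extremal ray $\delta$.

Write $C\equiv\sum\lambda_\delta\ell_\delta$ with $\lambda_\delta\geq 0$, and fix $\delta$ with $\lambda_\delta>0$. Take $\varepsilon$ linked to $\delta$, and then $\delta'$ linked to $\varepsilon$ with $S_\delta\cap S_{\delta'}=\emptyset$. The nef divisor $S_\varepsilon+S_{\delta'}$ is positive on $\ell_\delta$, hence on $C$. This is a contradiction.
\end{proof}

\begin{claim}\label{conic}
Suppose that $Y$ is singular and has a contraction onto a surface, with general fiber $c$. Then:
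\begin{enumerate}[$(i)$]
\item every divisor of $Y$ has even degree on $c$;
\item there is a shared divisor;
\item every shared divisor has degree zero on $c$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\sigma$ be the smallest face of $\NE(Y)$ containing the class of $c$. Its contraction $\pi\colon Y\to T$ is again onto a surface, with general fiber $c$. A nef divisor which is zero on $c$ is zero on all of $\sigma$.

\medskip

\emph{Step 1: $T$ is smooth and $\pi$ is a conic bundle.}
Suppose that $\pi^{-1}(t)$ contains a divisor. Pull back the system of hyperplane sections through $t$, and write it as a moving part $P$ plus a fixed part $N$. Then $N\neq 0$ is supported in $\pi^{-1}(t)$, so $N\cdot c=P\cdot c=0$. For each $\alpha$ some member of the moving part does not contain $S_\alpha$, so $P$ is nef. Hence $P$ and $N$ are zero on $\sigma$, and by \eqref{descent} $N$ is the pull-back of a divisor, which is absurd.

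So $\pi$ is equidimensional. By Lemma \ref{divisors} we can apply Lemma \ref{surface} to $\pi\circ f$, and $T$ is smooth. As $Y$ is Cohen--Macaulay, $\pi$ is flat. Moreover $R^1\pi_*\ol_Y\subseteq R^1(\pi\circ f)_*\ol_X=0$. For a proper morphism with fibers of dimension at most $1$ and $R^1\pi_*\ol=0$, a relatively ample line bundle is relatively very ample and has vanishing $R^1\pi_*$ \cite[Theorem 12.1]{Lip69}. Therefore $-K_Y$ embeds $Y$ as a family of conics in a $\pr^2$-bundle over $T$.

\medskip

\emph{Step 2: the discriminant.}
Let $\Delta\subset T$ be the divisor defined by the determinant of the quadratic form. Where the form has rank $1$, the determinant vanishes to order at least $2$. Near a point where it has rank $2$, it can be written analytically as $x_0^2+x_1^2+u\,x_2^2$, with $u$ an equation of $\Delta$. Thus \emph{$\Delta$ is singular at $t$ if and only if $\pi^{-1}(t)$ is a double line or contains a singular point of $Y$.}

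By Lemma \ref{divisors}, the inverse image of a general very ample curve of $T$ is a smooth surface contained in $Y_{reg}$. By the genus formula it contains no double line. Hence $\Delta$ is reduced.

Take an extremal ray $\alpha$ of $\sigma$. Then $\Gamma:=\pi(S_\alpha)$ is a curve and $S_\alpha\cdot c=0$. Since $c$ is a positive combination of all the extremal rays of $\sigma$, one of them, $\beta$, has $S_\alpha\cdot\ell_\beta>0$. Then $\pi(S_\beta)=\Gamma$ too, and every fiber over $\Gamma$ is a pair of distinct lines $\ell_\alpha+\ell_\beta$. In particular $\pi^{-1}(\Gamma)=S_\alpha\cup S_\beta\subset Y_{reg}$. So $\Delta$ is smooth along $\Gamma$, and $\Gamma$ is a connected component of $\Delta$. From $S_\alpha\cdot c=S_\beta\cdot c=0$ we get $S_\alpha\cdot\ell_\beta=S_\beta\cdot\ell_\alpha=1$. It follows that $\pi^*\Gamma$ is a positive multiple of $S_\alpha+S_\beta$.

\medskip

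\emph{Step 3: a singular point.}
Let $y\in Y$ be singular, so that $\Delta$ is singular at $t:=\pi(y)$. Let $\Gamma'$ be a component of $\Delta$ through $t$, and $B$ a component of $\pi^*\Gamma'$ through $y$. As $B\not\subset Y_{reg}$, it is not the locus of a ray, so it is nef. Since $B\cdot c=0$, it is a pull-back by \eqref{descent}. Hence $\Gamma'$ is nef and $\pi^{-1}(\Gamma')=B$ is irreducible. The two lines in a general fiber over $\Gamma'$ then belong to a single irreducible family. So $c$ is numerically twice a curve, which proves $(i)$.

Let $\Delta_0$ be the sum of the components of $\Delta$ through $t$. It is singular at $t$, and its components are nef. If $\Delta_0^2=0$, then $\Delta_0$ is irreducible and, by \ref{targets}, defines a contraction of $T$ onto a curve. The general fiber is dominated by a Fano manifold, so it is rational, and $K_T\cdot\Delta_0<0$. Then $\Delta_0$ has arithmetic genus $0$ and is smooth, a contradiction. Therefore $\Delta_0^2>0$. Since $\Gamma\cap\Delta_0=\emptyset$, the Hodge index theorem yields $\Gamma^2<0$.

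Thus $S_\alpha+S_\beta$ is negative on some extremal ray. It is zero on $\alpha$ and $\beta$, so $S_\alpha$ or $S_\beta$ is shared, and we have $(ii)$. Finally $\pr^1\times\pr^1$ does not dominate a surface containing a curve of negative square, which gives $(iii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We already know that $-K_Y$ is ample. If there is no shared divisor, then $\rho_Y=4$ by Claim \ref{noshared}, and $Y$ is smooth by Claim \ref{conic} $(ii)$.

Let then $Q\cong\pr^1\times\pr^1$ be a shared divisor. Its rulings $\ell,\ell'$ span extremal rays, and $Q\cdot\ell=Q\cdot\ell'=-1$. A generically finite morphism from $Q$ is finite, so we can complete the empty $Q$-system. We obtain disjoint divisors $S_1,\dotsc,S_k$, with fibers $\ell_1,\dotsc,\ell_k$, and a contraction of fiber type $h\colon Y\to T$ such that
$$h(Q)=T,\qquad \rho_T\leq 2,\qquad \rho_Y=k+1+\rho_T.$$
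If $T$ is a surface, then $Y$ is smooth by Claim \ref{conic} $(iii)$. This settles the case $k\leq 1$, where necessarily $\rho_Y=4$ and $\rho_T=2$.

Assume that $k\geq 2$. The disjoint curves $S_j\cap Q$ are unions of lines of one ruling, say $\ell'$. Since $Q\cdot\ell'=-1$, each component of $Q_{|S_j}$ has multiplicity $1$ and square $-1$ on $S_j$. By \ref{ruledsurf} there is only one component $s_j$, and $S_j\cong\F_1$. In particular $S_j$ is not shared, and
\stepcounter{thm}
\begin{equation}\label{numbers}
Q\cdot\ell_j=1,\qquad S_j\cdot\ell=1,\qquad S_j\cdot\ell'=0.
\end{equation}

We first bound $\rho_Y$. The ray of $\ell$, whose locus is $Q$, is an $S_1$-system. For any $S_1$-system containing it, the divisor $M$ is $S_1+Q$ plus divisors disjoint from $Q$, so $M\cdot s_1=-1$. Hence no next contraction contracts $s_1$, which is the only curve of negative square on $S_1$. So the birational next contractions are finite on $S_1$, and the system can be completed. Its loci cut pairwise disjoint curves on $S_1\cong\F_1$, one of which is $s_1$. Thus its length is at most $2$, and Lemma \ref{next} $(i)$ gives $\rho_Y\leq 2+1+2=5$.

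It remains to show that $Y$ is smooth when $\dim T\leq 1$. The divisor $M=Q+S_1+\cdots+S_k$ of our $Q$-system is negative on $\ell'$, so $h$ does not contract $\ell'$. Hence $T$ is a curve, and $h$ contracts $\ell$, as well as $\ell_1$. Let $G$ be a general fiber of $h$, and set
$$d:=G\cdot\ell'\geq 1,\qquad N:=G+Q+S_1.$$
By \eqref{numbers} we have $N\cdot\ell=N\cdot\ell_1=0$ and $N\cdot\ell'=d-1$. No other extremal ray has locus $Q$ or $S_1$, so $N$ is nef. Moreover $G^2\equiv 0$, $G_{|Q}\equiv d\ell$ and $G_{|S_1}\equiv d\ell_1$, so that
$$G\cdot N\equiv d(\ell+\ell_1).$$
The contraction defined by $G+N$ contracts the linked rays of $\ell$ and $\ell_1$, so it is of fiber type by Lemma \ref{linked} $(ii)$. Both $G$ and $N$ come from its target, and $G\cdot N\not\equiv 0$. Hence the target is a surface, and the general fiber $c$ is numerically proportional to $\ell+\ell_1$. Both have anticanonical degree $2$, so $c\equiv\ell+\ell_1$. Then $S_2\cdot c=1$, and $Y$ is smooth by Claim \ref{conic} $(i)$.
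\end{proof}

\section{An application and examples}\label{appl}
Since we have not used the classification of Fano $3$-folds, we recover the following.

\begin{corollary}[{\cite[Theorem 2]{MM81}}]
A smooth Fano $3$-fold $Y$ with $\rho_Y\geq 6$ is the product of a Del Pezzo surface and $\pr^1$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} $(ii)$ to the elementary contraction $Y\times\pr^1\to Y$.
\end{proof}

\begin{example}[Shared divisors]
Both alternatives in the proof of Proposition \ref{core} occur in the tables of \cite{MM81}. A smooth divisor of multidegree $(1,1,1,1)$ in $(\pr^1)^4$ has Picard number $4$. Its four extremal rays contract surfaces ruled over elliptic curves, so no divisor is shared.

On the other hand, blow up a smooth quadric $3$-fold along a smooth conic, and then along three fibers of the exceptional divisor. The transform of the first exceptional divisor is shared. This Fano $3$-fold has Picard number $5$ and is not a product, so the bound in Proposition \ref{core} is attained.
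\end{example}

\end{document}
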